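\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fP}{\mathfrak P}
\newcommand{\Q}{\overline{\mathcal Q}}
\newcommand{\Mell}{\overline{\mathcal M}_{1,1}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\ord}{ord}
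\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\title{Compact moduli of elliptic surfaces and Schoen threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the stable pair compactifications obtained by marking the singular fibers of Schoen's Calabi--Yau threefolds, and of Jacobian elliptic surfaces over $\bP^1$ of any height $n\ge2$. For the threefolds, the normalized compactification is toroidal, its cones are monodromy cones, and it maps to the Baily--Borel compactification, which we identify with a GIT quotient. For the surfaces, we determine exactly which pairs are limits, for every weight on the fibers. For small weight, the resulting moduli stack is toroidal if and only if $n\le3$.
\end{abstract}

\maketitle

\section{Introduction}

The Deligne--Mumford compactification is useful for two separate reasons: its points are curves, and its boundary has normal crossings. The theory of KSBA stable pairs \cite{Kol23} supplies a version of the first property in every dimension. It gives no control over the second, and it does not say which stable pairs are limits of smooth ones.

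For K3 surfaces much more is known. The model case is that of elliptic K3 surfaces, marked by the section and the 24 singular fibers. Brunyate \cite{Bru} and Ascher--Bejleri \cite{AB} classified the limits, and the latter constructed a morphism to the Baily--Borel compactification. Alexeev--Brunyate--Engel \cite{ABE} proved that the normalization is toroidal, and Alexeev--Engel \cite{AE} found a semitoroidal analogue in every degree. The last two results rest on Kulikov models and on the presentation of the moduli space as an arithmetic quotient. This paper carries the picture into two settings where those tools are unavailable: Calabi--Yau threefolds, and surfaces of Kodaira dimension one.

A \emph{Schoen threefold} is a fiber product $X=Y_1\times_{\bP^1}Y_2$ of two rational elliptic surfaces with section \cite{Sch}. The general one is a smooth Calabi--Yau threefold with $h^{2,1}=19$, and the construction accounts for all $19$ moduli. Like an elliptic K3 surface, $X$ has 24 singular fibers over $\bP^1$. Let $F$ be their sum, and let $S=S_1+S_2$ be the sum of the preimages of the two sections, which we keep labeled.

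\begin{theorem}[see Theorems \ref{thm:chain}, \ref{thm:ksba}, \ref{thm:git} and \ref{thm:torelli}]\label{intro:schoen}
Let $0<\epsilon\ll a\ll1$. The normalization of the closure of the locus of Schoen pairs $(X,\epsilon S+aF)$ in the KSBA moduli space is the coarse space of an explicit proper Deligne--Mumford stack $\Q_{1,1}(a)$ with the following properties.
\begin{enumerate}
\item It is toroidal, with cones given by \eqref{eq:cone}. Every threefold it parametrizes is fibered over a chain of rational curves and has $\omega_X\cong\cO_X$.
\item On an open substack which is dense in every stratum, the logarithmic differential of the period map
$T(-\log)\to\Hom(F^3,F^2/F^3)$ is an isomorphism. In particular, monodromy embeds every cone in $\operatorname{End}H^3(X,\mathbb R)$.
\item It maps to the Baily--Borel compactification defined by the Hodge bundle, and the latter is the GIT quotient of pairs of Weierstrass equations by $\mathrm{SL}_2$.
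\end{enumerate}
\end{theorem}

Here \emph{toroidal} means that, \'etale locally, the stack and its boundary are a toric variety and its boundary. Part (2) ties this structure to Hodge theory, although the period domain is not Hermitian symmetric.

Now let $X\to\bP^1$ be a Weierstrass elliptic surface of height $n\ge2$, with section $S$, and let $F$ be the sum of its $12n$ singular fibers. It is a K3 surface for $n=2$ and has Kodaira dimension one for $n\ge3$.

\begin{theorem}[see Theorems \ref{thm:local}, \ref{thm:ksba} and \ref{thm:class}]\label{intro:class}
Let $n\ge2$, let $a\in(0,1]$ be rational, and let $0<\epsilon\ll a$. The normalization of the closure of the locus of pairs $(X,\epsilon S+aF)$ is the coarse space of an explicit proper Deligne--Mumford stack $\Q_n(a)$, which is normal and Cohen--Macaulay of dimension $10n-2$. The limits are exactly the stable Weierstrass fibrations over twisted trees of rational curves whose marked fibers satisfy the three elementary conditions of Theorem \ref{thm:class}.
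\end{theorem}

The toroidal structure of the K3 case survives with one exception, which has nothing to do with the degeneration $j\to\infty$.

\begin{theorem}[see Theorems \ref{thm:local} and \ref{thm:sharp}]\label{intro:tor}
The stack $\Q_n(a)$ is toroidal outside a closed subset of codimension at least two. At each point of that subset, the base has a connected subcurve with $j\equiv0$ or $j\equiv1728$ containing at least three nodes of types $\mathrm{II}/\mathrm{II}^*$, $\mathrm{III}/\mathrm{III}^*$ or $\mathrm{IV}/\mathrm{IV}^*$. For small $a$, the stack is toroidal everywhere if and only if $n\le3$.
\end{theorem}

The difficulty in all three theorems is that the discriminant can vanish on whole components of a limit. The Weierstrass equation then forgets where the marked fibers are. We replace the monic cubic $x^3+Ax+B$ by a cubic whose leading coefficient $s$ is allowed to vanish. The discriminant of the new cubic never vanishes on a component, and it cuts out the marked fibers. What remains is to follow the degeneration of the nowhere vanishing section $s$, which is a toric problem.

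\subsection{Previous results}
The shape of one-parameter limits of Weierstrass fibrations with a section of small weight was determined by Inchiostro \cite{Inc}, with a second proof by Inchiostro--Zhao \cite{IZ}. Surfaces of Kodaira dimension one without markings are studied in \cite{BFH}. For fibers of weight one, Ascher--Bejleri \cite{AB2} characterized the limits using logarithmic maps, extending work of Gathmann \cite{Gat}. Conditions (1) and (3) of Theorem \ref{thm:class} are adapted from theirs. For $n=2$ and small $a$, the classification is that of \cite{Bru,AB} and toroidality is due to \cite{ABE}, where the fan is also identified lattice-theoretically.

Baily--Borel compactifications of Calabi--Yau moduli were constructed by Bakker--Filipazzi--Mauri--Tsimerman \cite{BFMT}. Theorem \ref{intro:schoen}(3) is the threefold analogue of a theorem of Odaka--Oshima \cite{OO} about Miranda's GIT quotient \cite{Mir}. Morrison \cite{Mor} proposed that Calabi--Yau moduli have semitoroidal compactifications governed by the K\"ahler cone of the mirror. We do not compare our cones with that cone.

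The scaling behind our cubics is Sen's weak coupling limit \cite{Sen}, studied as a degeneration in \cite{CDW}. Covers of twisted curves with colliding branch points appear in work of Deopurkar \cite{Deo}.

\subsection{Structure of the paper}
\textbf{Section} \ref{sec:weier} treats Weierstrass fibrations over twisted curves, and \textbf{Section} \ref{sec:stack} defines the stacks. \textbf{Section} \ref{sec:local} computes their local structure. \textbf{Section} \ref{sec:proper} proves properness and makes the comparison with stable pairs. \textbf{Section} \ref{sec:boundary} completes the proofs of \textbf{Theorems} \ref{intro:class} and \ref{intro:tor}, and \textbf{Section} \ref{sec:schoen} that of \textbf{Theorem} \ref{intro:schoen}. We work over $\mathbb C$, and log structures are fine and saturated.

\section{Weierstrass fibrations and stable pairs}\label{sec:weier}

\subsection{Twisted curves}
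A \textbf{twisted curve} $\cC$ will always be balanced, of genus zero and unmarked, unless stated otherwise \cite{AV,Ols}. Its coarse space $C$ is a tree of rational curves, and each node $e$ has a cyclic stabilizer of some order $d_e$. A node separates $\cC$ into two subcurves, which we call \textbf{tails}. A \textbf{leaf} is an irreducible tail.

The degree of a line bundle on a tail cut out by $e$ lies in $\frac1{d_e}\bZ$. It is an integer exactly when the stabilizer of $e$ acts trivially on the bundle. It follows that a line bundle is determined by its multidegree. On $C$, a line bundle of non-negative multidegree is globally generated and has no $H^1$.

\subsection{Weierstrass data}
\begin{definition}
\textbf{Weierstrass data} on $\cC$ consist of a line bundle $L$ and sections $A\in H^0(L^4)$, $B\in H^0(L^6)$ whose common zeros, the \textbf{base points}, are finitely many smooth points. The \textbf{height} is $\deg L$. We put
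\[
\Delta=-(4A^3+27B^2),\qquad \mu(p)=\min\{\tfrac14\ord_pA,\ \tfrac16\ord_pB\}.
\]
\end{definition}

The equation $y^2=x^3+Ax+B$ defines a family $\cY\to\cC$ of pointed cubics and a map $j\colon C\to\bP^1$. The bundle $L$ has non-negative multidegree, and $L^{12}$ descends to $C$. On a component where $\Delta\equiv0$ we have $(A,B)=(-b_2^2/3,\,2b_2^3/27)$ for a unique section $b_2$ of $L^2$, and $\mu=\frac12\ord b_2$. The fibers over simple zeros of $b_2$ are the \textbf{$\mathrm N_1$ fibers} of \cite{AB}.

To treat surfaces and threefolds together, fix
\[
\mathbf n=(n_1,\dots,n_r),\qquad\text{either } \mathbf n=(n)\text{ with }n\ge2,\quad\text{or }\mathbf n=(1,1),
\]
and put $n=\sum n_i$. Given Weierstrass data $(L_i,A_i,B_i)$ of heights $n_i$ on $\cC$, set $L=\bigotimes L_i$ and $\mu=\sum\mu_i$. Let $f\colon\cX\to\cC$ be the fiber product of the $\cY_i$, and let $X$ be its coarse space. Write $S_i$ for the preimage of the $i$th zero section and $S=\sum S_i$. Finally, let $D$ be an effective divisor of degree $12n$ in the smooth locus of $\cC$, and put $F=f^*D$.

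\begin{definition}\label{def:stable}
Let $a\in(0,1]$ be rational. The data above are \textbf{$a$-stable} if $\omega_\cC\otimes L(aD)$ is ample and
$\mu(p)+a\mult_pD\le1$ at every smooth point $p$. We call $a$ \textbf{small} if $a\le1/(144n)$. When $\mathbf n=(1,1)$ we always take $a$ small.
\end{definition}

Let $G_i$ be the zero divisor of a general linear combination of $A_i^3$ and $B_i^2$, and put $G=\sum G_i$. The divisor $G_i$ has multiplicity $12\mu_i(p)$ at a base point $p$, and elsewhere it is a general fiber of $j_i$. So $a$-stability says exactly that
\begin{equation}\label{eq:hassett}
(C,\ aD+\tfrac1{12}G)
\end{equation}
is a weighted stable curve in the sense of Hassett \cite{Has}.

\begin{lemma}\label{lem:slc}
If the data are $a$-stable, then $(X,\epsilon S+aF)$ is a stable pair for $0<\epsilon\ll1$.
\end{lemma}

\begin{proof}
The stack $\cX$ is a local complete intersection, nodal in codimension one, and $\omega_\cX=f^*(\omega_\cC\otimes L)$. In codimension one, $\cX\to X$ ramifies only along the double locus, so it is crepant. Since $S$ is $f$-ample, $K_X+\epsilon S+aF$ is ample. Away from base points, $\cX$ is a fiber product of families of pointed nodal curves over the slc curve $(\cC,aD)$. Hence $(\cX,S+aF)$ is slc there.

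Let $z$ be a coordinate at a base point $p$, and put $k_i=12\mu_i(p)$ and $c=a\mult_pD$. Substitute $z=v^{12}$, $x_i=v^{2k_i}x_i'$ and $y_i=v^{3k_i}y_i'$. This gives a fiber product $X'$ without base points, so $(X',S'+\{v=0\})$ is slc. We have
\[
z^{-c}\,dz\wedge\bigwedge_i\frac{dx_i}{y_i}
=12\,v^{12(1-c-\mu(p))}\,\frac{dv}v\wedge\bigwedge_i\frac{dx_i'}{y_i'},
\]
and the exponent of $v$ is non-negative. A valuation centered on $S_i$ is centered on $S_i'$, and the local equations of these divisors satisfy $x_i'/y_i'=v^{k_i}x_i/y_i$. Therefore the log discrepancies of $(X,S+aF)$ over $p$ are non-negative as well.
\end{proof}

\begin{lemma}\label{lem:small}
Suppose the data are $a$-stable with $a$ small. Then $L$ has degree at least $1$ on every tail. If $n=2$, then $\cC$ is a chain and $\omega_\cC\otimes L\cong\cO_\cC$, so $\omega_X\cong\cO_X$.
\end{lemma}

\begin{proof}
On a tail we have $-1+\deg L+a\deg D>0$, with $a\deg D\le\frac1{12}$ and $\deg L\in\frac1{12}\bZ$. This gives the first claim. If $n=2$ and $\cC$ is reducible, there are therefore exactly two leaves. The degree of $L$ is $1$ on each of them and $0$ on the other components.
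\end{proof}

\section{Binary cubics and the moduli stacks}\label{sec:stack}

We now define $\Q_{\mathbf n}(a)$ as a stack of logarithmic maps to a stack of cubics.

\subsection{The stack of cubics}
Consider the space $\bA^4$ of polynomials
\[
sw^3+b_2w^2+b_4w+b_6 .
\]
The group $\mathbb G_a$ acts by translating $w$. An element $(l,m)\in\Gm^2$ scales the four coefficients by $m$, $l^2$, $l^4m^{-1}$ and $l^6m^{-2}$. Put $\cT=[\bA^4/(\mathbb G_a\rtimes\Gm^2)]$, and let $L$ and $M$ be the line bundles on $\cT$ defined by $l$ and $m$. Then $s$ is a section of $M$. The translation invariant polynomials
\begin{gather*}
A=sb_4-\tfrac13b_2^2,\qquad B=s^2b_6-\tfrac13sb_2b_4+\tfrac2{27}b_2^3,\\
\vartheta=b_2^2b_4^2-4b_2^3b_6-4sb_4^3+18sb_2b_4b_6-27s^2b_6^2
\end{gather*}
are sections of $L^4$, $L^6$ and $L^{12}M^{-2}$. Writing $P(x)=x^3+Ax+B$, we have
\begin{equation}\label{eq:syzygy}
P(x+\tfrac13b_2)=x^3+b_2x^2+sb_4x+s^2b_6,\qquad \Delta=s^2\vartheta .
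\end{equation}

\begin{lemma}\label{lem:target}\leavevmode
\begin{enumerate}
\item The pair $(A,B)$ identifies $\{s\ne0\}\subset\cT$ with $[\bA^2/\Gm]$.
\item The open substack $\cT^\circ=\{\vartheta\ne0\}$ is the square root stack of $\Mell$ along $j=\infty$. In particular it is a proper Deligne--Mumford stack.
\item Suppose $(L,A,B)$ and $(M,s)$ are given on a scheme, with $s$ a nonzerodivisor. Lifts to $\cT$ correspond to sections $x_0$ of $L^2$ modulo $s$ such that $P'(x_0)\equiv0\bmod s$ and $P(x_0)\equiv0\bmod s^2$.
\item Suppose $L$, $M$ and a section $b_2$ of $L^2$ with simple zeros are given on a smooth curve. Lifts to $\{s=0\}\subset\cT$ correspond to sections $\delta$ of $L^8M^{-2}$, together with a square root of $\delta(p)$ at each zero $p$ of $b_2$. One has $\vartheta=b_2^2\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), normalize $s=1$ and $b_2=0$.

For (2), the root stack is the quotient by $\Gm^2$ of the smooth variety
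\[
\{\Delta=s^2\vartheta,\ \vartheta\ne0,\ (A,B)\ne(0,0)\}.
\]
The map from $\cT^\circ$ is an isomorphism where $s\ne0$. Near $s=0$ the coefficient $b_2$ is a unit. So $b_4=0$ is an \'etale slice for the translations, and it meets each orbit in $\{s=0\}$ once. On this slice $A=-b_2^2/3$ and $\vartheta=-4b_2^3b_6-27s^2b_6^2$, while $B=2b_2^3/27$ when $s=0$. Hence the map is \'etale and bijective along $s=0$.

For (3), take $x_0=b_2/3$ and use \eqref{eq:syzygy}. For (4), take $\delta=b_4^2-4b_2b_6$ and the square roots $b_4(p)$. These determine $b_4$ modulo $b_2$, that is, up to translation, and then $\delta$ determines $b_6$.
\end{proof}

\subsection{Limits of a nowhere vanishing section}
Let $\fP$ be the stack of twisted curves with $r$ line bundles $M_i$ of total degree zero and sections $s_i\in H^0(M_i)$. Let $\fP^\circ\cong B\mathrm{PGL}_2$ be the open substack where the curve is smooth and all $s_i$ are nonzero.

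Let $\fA$ be the stack of logarithmic maps from log twisted curves to $[\bA^1/\Gm]^r$; compare \cite{AW}. Such a map is an $r$-tuple of non-negative piecewise linear functions $h_i$ with integer slopes on the dual tree, with values in the characteristic monoid of the base. Each $h_i$ defines a line bundle with a section, which gives a map $\fA\to\fP$.

We need explicit charts. Fix a twisted curve $\cC_0$ with line bundles $M_i$ of degree zero, and orient the set $E$ of edges of its dual tree away from a root. The stack of twisted curves is smooth with normal crossings boundary \cite{Ols}. Choose a small smooth chart $V$ at $\cC_0$, over which the node $e$ has equation $xy=t_e$. Let $Z_e$ be the part of the universal curve over $\{t_e=0\}$ that lies ahead of $e$.

The Cartier divisor $Z_e$ has degree $1/d_e$ on the tail behind $e$, and degree zero on tails cut out by other nodes. So there are unique integers $m_{i,e}$, the \textbf{slopes}, with $M_i\cong\cO(\sum_em_{i,e}Z_e)|_{\cC_0}$. Namely, $m_{i,e}/d_e$ is the degree of $M_i$ on the tail behind $e$. Define
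\begin{equation}\label{eq:cone}
\tau=\{(\ell_e,h_{i,v})\ :\ \ell_e\ge0,\ \ h_{i,v}\ge0,\ \ h_{i,w}-h_{i,v}=m_{i,e}\ell_e\text{ for each edge }e\colon v\to w\}.
\end{equation}
Let $U_\tau$ be the affine toric variety of this cone and put $V_\tau=V\times_{\bA^E}U_\tau$.

\begin{lemma}\label{lem:charts}
The $V_\tau$ are strict smooth charts for $\fA$. The map $\fA\to\fP$ is representable and finite. It is an isomorphism over $\fP^\circ$, and its image is the closure of $\fP^\circ$.
\end{lemma}

\begin{proof}
Extend $M_i$ over $V$ as $\cO(\sum m_{i,e}Z_e)$. Since $H^1(\cO_{\cC_0})=0$, this makes $V$ a smooth chart for the stack of curves with line bundles. A piecewise linear function whose line bundle is $M_i$ has slopes $m_{i,e}$. Giving such a function together with an isomorphism of its line bundle with $M_i$ amounts to giving an element $z_i$ of the group associated with the log structure of the base. The function is non-negative if and only if all the elements
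\[
\chi_{i,v}=z_i\prod_{e\,:\ v\text{ ahead of }e}t_e^{m_{i,e}}
\]
lie in the log structure. This functor is represented by $V_\tau$.

The section $s_i$ is $z_i$ times the tautological rational section of $M_i$. Near a smooth point of the component $v$ it is a unit times $\chi_{i,v}$. Over $V$, the map to $\fP$ is thus a map of affine $V$-schemes, from $V_\tau$ to the scheme of sections of the $M_i$. To test properness, take a discrete valuation ring with generic point in the open set where all $t_e$ and $z_i$ are units. If the $t_e$ and $s_i$ are regular over it, then so are the $\chi_{i,v}$. These monomials and the $t_e$ generate the monoid of $\tau$ up to saturation. So the map is proper, hence finite. The remaining claims can be read off from the charts.
\end{proof}

The charts show that at any point $x$ of $\fA$:
\begin{itemize}
\item[(P)] on each component, $s_i$ is either identically zero or nonzero away from the nodes. In the second case its order at a node, in the stacky coordinate, is the outgoing slope.
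\end{itemize}
The cone $\sigma_x$ of the log structure at $x$ is the face of \eqref{eq:cone} on which $h_{i,v}=0$ whenever $s_i\not\equiv0$ on $v$.

\subsection{The moduli stacks}
\begin{definition}
The stack $\Q_{\mathbf n}(a)$ parametrizes objects of $\fA$ together with lifts $u_i\colon\cC\to\cT$ of the pairs $(M_i,s_i)$, such that on geometric fibers:
\begin{enumerate}
\item $u=(u_i)$ is representable and sends nodes and generic points into $(\cT^\circ)^r$;
\item the induced Weierstrass data have heights $n_i$;
\item with $D_i=\operatorname{div}(u_i^*\vartheta)$ and $D=\sum D_i$, the data are $a$-stable.
\end{enumerate}
Its log structure is pulled back from $\fA$. The \textbf{interior} is the preimage of $\fP^\circ$, and the \textbf{boundary} is its complement.
\end{definition}

Note that $\deg D_i=12n_i$, and that all base points lie in $D$ by Lemma \ref{lem:target}(2). By Lemma \ref{lem:target}(1), the interior is the irreducible stack of $a$-stable Weierstrass data on $\bP^1$ with $\Delta_i\not\equiv0$ and $D_i=\operatorname{div}\Delta_i$. For small $a$, stability there just means $\mu<1$. In particular, when $r=1$ the interior contains every minimal Weierstrass elliptic surface of height $n$.

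\begin{prop}
$\Q_{\mathbf n}(a)$ is a Deligne--Mumford stack of finite type.
\end{prop}

\begin{proof}
A map to $\cT$ consists of two line bundles, a torsor under $L^2M^{-1}$, and a section of an associated vector bundle. Such data form an algebraic stack, and conditions (1)--(3) are open.

The degrees of $\omega_\cC\otimes L(aD)$ on components are positive, have bounded denominators and have a fixed sum. This bounds the number of components. Representability bounds the $d_e$. The multidegrees of the $L_i$ are bounded, and so are those of the $M_i$, because $M_i^2\cong L_i^{12}(-D_i)$. So the stack is of finite type.

An automorphism of a point preserves the stable curve \eqref{eq:hassett}, so it acts on $C$ through a finite group. Finitely many automorphisms of $\cC$ induce the identity on $C$. The map $u$ has finitely many automorphisms, since $\cT^\circ$ is Deligne--Mumford. As $\fA\to\fP$ is representable, the stabilizers are finite.
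\end{proof}

\section{Local structure}\label{sec:local}

The aim of this section is to bound the obstructions to deforming a point $x$ of $\Q=\Q_{\mathbf n}(a)$. The bound will show that every point is a limit of interior points.

\subsection{The deformation complex}
The map $s\colon\cT\to[\bA^1/\Gm]$ is smooth. Its relative tangent complex is locally $\cO^2\to\cO^3$, with columns
\begin{equation}\label{eq:columns}
(3s,\,2b_2,\,b_4)\quad\text{and}\quad(2b_2,\,4b_4,\,6b_6),
\end{equation}
coming from translation and from $l$. After pullback by $u_i$ this map is generically injective, hence injective. Let $\cN_i$ be its cokernel. Since $\cT^\circ\to\Mell$ is log \'etale, on $\cC\setminus D_i$ the sheaf $\cN_i$ is the pullback $L_i^{-2}$ of the log tangent bundle of $\Mell$. Put $T_\cC=\omega_\cC^{-1}$ and
\[
K=\Big[\,T_\cC\xrightarrow{\ du\ }\bigoplus_i\cN_i\,\Big]\quad\text{in degrees }0,1 .
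\]

\begin{lemma}\label{lem:kur}
Let $d=10n+r-3$, $\sigma=\sigma_x$, $k=\dim\sigma$ and $q=\dim H^2(K)$. Let $U_\sigma$ be the $k$-dimensional toric variety of $\sigma$. Then, compatibly with log structures,
\[
\widehat\cO_{\Q,x}[[z_1,\dots,z_k]]\cong\widehat\cO_{U_\sigma,0}[[y_1,\dots,y_{d+q}]]/(g_1,\dots,g_q).
\]
Thus every component of $\Q$ has dimension at least $d$, and the stratum through $x$ has dimension at most $d+q-k$ at $x$. If $q=0$, then $\Q$ is toroidal of dimension $d$ at $x$, with log tangent space $H^1(K)$.
\end{lemma}

\begin{proof}
This is the usual deformation theory of log maps \cite[\S5]{GS}. Over a strict square zero extension, the log curve lifts locally, uniquely up to the action of $T_\cC$, and the $h_i$ lift uniquely. The local lifts of $u_i$ then form a torsor under $\cN_i$. So infinitesimal automorphisms, deformations and obstructions lie in $H^0(K)$, $H^1(K)$ and $H^2(K)$. The first group vanishes because $\Q$ is Deligne--Mumford.

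The class of $\cN_i$ in $K$-theory is $L_i^2+L_i^4M_i^{-1}+L_i^6M_i^{-2}-L_i^2M_i^{-1}-\cO$. Hence $\chi(\cN_i)=10n_i+1$. As $\chi(T_\cC)=3$, we get $\dim H^1(K)=d+q$.

Near $x$ the log structure gives a strict map $\Q\to[U_\sigma/\Gm^k]$. Its base change to $U_\sigma$ is a $\Gm^k$-torsor over $\Q$. Relative to $U_\sigma$, this torsor has tangent space $H^1(K)$ and obstruction space $H^2(K)$, which gives the presentation.
\end{proof}

\subsection{Obstructions}
Fix a factor $u_i$ and drop the index.

\begin{definition}
A node is \textbf{special} if its stabilizer acts nontrivially on $L^2$. A \textbf{block} is a maximal connected subcurve on which $j\equiv0$ or $j\equiv1728$, and in which no two components meet at a special node. We write $k(Z)$ for the number of special nodes lying on a block $Z$.
\end{definition}

At a special node $j$ equals $0$ or $1728$. These are the nodes where the surface is glued along twisted fibers of types $\mathrm{II}/\mathrm{II}^*$, $\mathrm{III}/\mathrm{III}^*$ or $\mathrm{IV}/\mathrm{IV}^*$.

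\begin{lemma}\label{lem:obs}
Let $\cE$ be the cokernel of $T_\cC\to\cN$. Then
\[
h^1(\cE)\le\sum_{\text{blocks }Z}\max\{0,\,k(Z)-2\}.
\]
\end{lemma}

\begin{proof}
On a component where $j$ is nonconstant, $du$ is generically surjective. Let $W$ be the union of the other components, and let $\overline\cN$ be $\cN|_W$ modulo torsion. Then $\cE$ modulo its sections of finite support is a quotient of $\overline\cN$, so $h^1(\cE)\le h^1(\overline\cN)$. We may treat the connected components of $W$ separately, so assume that $j$ is constant on $W$.

Suppose $j\equiv\infty$, so that $s\equiv0$. The action of $m$ then fixes $s$, and its derivative is a section of $\cN|_W$. It is nonzero at each generic point because $\cT^\circ$ has finite stabilizers. So $H^1(\overline\cN)$ is a quotient of $H^1(\cO_W)=0$.

Suppose $j$ is finite. By (P), $s$ vanishes nowhere on $W$, and
\[
\cN|_W=(L^4\oplus L^6)/\cO\cdot(4A,6B).
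\]
If $j\ne0,1728$, the section $(A,0)$ is generically nonzero, and again $H^1(\overline\cN)=0$.

Otherwise $\overline\cN$ is $L^4$ (if $A\equiv0$) or $L^6$ (if $B\equiv0$), and it has non-negative multidegree. At nodes it agrees with $L^{-2}$, so it has a nontrivial character exactly at the special nodes. Its pushforward to the coarse curve is therefore a direct sum of line bundles $N_Z$ on the blocks.

Let $R\subset Z$ be the reduced divisor of special nodes. Each of its points lowers the degree by less than $1$ under pushforward. So $N_Z(R)$ has non-negative multidegree, and positive degree on every component meeting $R$. Write $N_Z(R)=\cO(R')$ with $R'$ general and effective. By duality,
\[
h^1(N_Z)=h^0(\omega_Z(R-R')).
\]
Now $h^0(\omega_Z(R))=\max\{0,k(Z)-1\}$. If $k(Z)\ge2$, some section of $\omega_Z(R)$ is nonzero on a component meeting $R$. That section does not vanish on $R'$, so $h^1(N_Z)\le k(Z)-2$.
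\end{proof}

\begin{theorem}\label{thm:local}
The stack $\Q_n(a)$ is irreducible, normal and Cohen--Macaulay of dimension $10n-2$. It is toroidal at every point where each block has at most two special nodes. The locus where $q>0$ has codimension at least two.
\end{theorem}

\begin{proof}
Here $H^2(K)=H^1(\cE)$, so the second claim follows from Lemmas \ref{lem:kur} and \ref{lem:obs}.

Suppose $q>0$, and let $\nu$ be the number of special nodes. Contracting all other edges of the dual tree gives a tree with $\nu\ge3$ edges. Each block maps to a vertex, and its special nodes map to edges at that vertex. In a tree, the sum of $\max\{0,\text{valence}-2\}$ over the vertices is two less than the number of vertices of valence one. Lemma \ref{lem:obs} therefore gives $q\le\nu-2$.

A special node has finite $j$, hence slope zero. So its length appears in no equation of $\sigma_x$, and $\dim\sigma_x\ge\nu$. By Lemma \ref{lem:kur}, the stratum through $x$ has dimension at most $d-2$ at $x$. Thus the closed locus $\{q>0\}$ has dimension at most $d-2$.

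Every component of $\Q$ has dimension at least $d$, so it meets the toroidal locus $\{q=0\}$, and hence the interior. Therefore $\Q$ is irreducible of dimension $d$. Toric varieties are Cohen--Macaulay, so $g_1,\dots,g_q$ is a regular sequence and $\Q$ is Cohen--Macaulay. It is normal by Serre's criterion.
\end{proof}

\begin{theorem}\label{thm:chain}
For small $a$, the stack $\Q_{1,1}(a)$ is irreducible and toroidal of dimension $19$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:small} the curve is a chain. So every block of either factor has at most two special nodes, and $H^1(\cE_i)=0$. On a chain $T_\cC$ has non-negative multidegree, and it descends to $C$, so $H^1(T_\cC)=0$. It follows that $H^1(\cN_i)=0$. Since $H^2(K)$ is a quotient of $\bigoplus H^1(\cN_i)$, we get $q=0$.
\end{proof}

\section{Properness and comparison with stable pairs}\label{sec:proper}

We compute limits by contracting tails in a twisted stable map. The group defining $\cT$ is not reductive, so a map to $\cT$ need not extend across the resulting points. Stability is what makes it extend.

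\begin{lemma}\label{lem:extend}
Let $\cO$ be the local ring at a closed point $p$ of the special fiber of a smooth curve over a discrete valuation ring. Let $u$ be a map from the punctured spectrum of $\cO$ to $\cT$, with $s$ invertible on the generic fiber. Then $(L,A,B)$ and $(M,s)$ extend over $p$. If $\mu(p)<1$ on the special fiber, then $u$ extends too.
\end{lemma}

\begin{proof}
The first claim holds because $\cO$ is regular of dimension two. Let $t$ be a uniformizer of the base and $z$ a fiber coordinate. After trivializing $L$ and $M$ we may assume $s=t^h$. By Lemma \ref{lem:target}(1) we may assume $h>0$. By Lemma \ref{lem:target}(3), $u$ is given by an element $x_0\in\cO[1/z]$, well defined modulo $t^h$, with
\[
P'(x_0)\equiv0\bmod t^h,\qquad P(x_0)\equiv0\bmod t^{2h}.
\]
We must show that $x_0$ is congruent modulo $t^h$ to an element of $\cO$.

Use a bar for reduction modulo $t$. We have $\bar A=-3\bar x_0^2$ and $\bar B=2\bar x_0^3$. So $\bar x_0$ is regular, and it vanishes to order $2\mu(p)\le1$. If the claim fails, we can write $x_0=x_1+t^k\eta$, where $x_1\in\cO$, $1\le k<h$, and $\bar\eta$ has a pole. Expanding $P$ at $x_0$ gives
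\[
P(x_1)=P(x_0)-P'(x_0)t^k\eta+3x_0t^{2k}\eta^2-t^{3k}\eta^3\equiv3x_0t^{2k}\eta^2\pmod{t^{2k+1}}.
\]
Since $P(x_1)\in\cO$, the function $\bar x_0\bar\eta^2$ is regular. But $\bar\eta^2$ has a pole of order at least two, a contradiction.
\end{proof}

\begin{prop}
$\Q_{\mathbf n}(a)$ is proper.
\end{prop}

\begin{proof}
By Section \ref{sec:local}, the interior points with $D$ reduced form a dense open substack. It is enough to check the valuative criterion for a discrete valuation ring whose generic point lies there. We make finite base changes freely.

\emph{Existence.} The generic fiber is a twisted stable map to $(\cT^\circ)^r$ with stacky markings at $D$. Let $\cC^\natural$ be its limit \cite{AV}, with coarse curve $C^\natural$.

Every leaf of the special fiber meets $D$. Indeed, away from $D$ the divisor of $s_i$ is vertical. On a leaf missing $D$, either $s_i\equiv0$, or we get a family of smooth elliptic curves over $\bA^1$. In both cases $j_i$ is constant, which contradicts stability.

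Let $G_i$ be the preimage under $j_i$ of a general complex number, and put $G=\sum G_i$. By the previous paragraph, $(C^\natural,D+G)$ is a stable pointed curve. Reduce the weights to $a$ on $D$ and $\frac1{12}$ on $G$. Hassett's reduction $C^\natural\to C$ contracts certain tails to smooth points \cite[\S4]{Has}. These points lie on $D$, because each tail contains a leaf. Let $\cC$ be $C$ with the stack structure of $\cC^\natural$ at the remaining nodes.

The maps $u_i$ are now defined on $\cC$ except at the points of $D$ in the special fiber. The Weierstrass data extend over these points, and $G_i$ is still the divisor of a linear combination of $A_i^3$ and $B_i^2$. Thus $\cO(G)=L^{12}$ and $\mult_pG\ge12\mu(p)$. Since $(C,aD+\frac1{12}G)$ is stable, the data are $a$-stable. In particular $\mu(p)<1$ for $p\in D$, so the $u_i$ extend by Lemma \ref{lem:extend}. The resulting point of $\fP$ lifts to $\fA$ by Lemma \ref{lem:charts}.

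\emph{Uniqueness.} Two extensions give the same weighted stable curve \eqref{eq:hassett}. Over $C\setminus D$, each twisted curve is normal, and it is finite and representable over $(C\setminus D)\times(\cT^\circ)^r$. It is therefore the normalization of that stack in the generic fiber. So the given isomorphism extends uniquely over $C\setminus D$. It extends over the remaining points of codimension two because $\cT$ has affine diagonal. The lift to $\fA$ is unique by Lemma \ref{lem:charts}.
\end{proof}

By Lemma \ref{lem:slc} and boundedness, $\Q_{\mathbf n}(a)$ carries a family of stable pairs $(X,\epsilon S+aF)$ for all sufficiently small $\epsilon$. We regard the $S_i$ and $F$ as marked divisors. The corresponding KSBA moduli space is projective \cite{Kol23}.

\begin{theorem}\label{thm:ksba}
The coarse space of $\Q_{\mathbf n}(a)$ is the normalization of the closure of the interior in the KSBA moduli space.
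\end{theorem}

\begin{proof}
The coarse space is normal and proper. So it suffices to show that the map has finite fibers and is injective on the interior.

The pair determines $X\to C$ as the ample model of $K_X+aF$, and it determines $D$. It also determines each pointed family $\cY_i$ over the smooth locus of $C$. For $r=2$, for example, $\cY_1$ is $S_2$ with the section $S_1\cap S_2$. This gives injectivity on the interior.

In general there are finitely many choices for the $d_e$, the $M_i$ and the $D_i$. Once these are fixed, there are finitely many choices for $u_i$ on each component. If $s_i\not\equiv0$, this follows from (P) and Lemma \ref{lem:target}(1). If $s_i\equiv0$, it follows from Lemma \ref{lem:target}(4), since $D_i$ determines $\delta$ up to an automorphism of $M_i$. Because $\cT^\circ$ is separated and Deligne--Mumford, the extensions over the nodes are unique and can be glued in finitely many ways. Finally, $\fA\to\fP$ is finite.
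\end{proof}

\section{Explicit description of the boundary of $\Q_n(a)$}\label{sec:boundary}

In this section $r=1$. We first restate membership in $\Q_n(a)$ without cubics or log structures. We then list the boundary divisors and finish the proof of Theorem \ref{intro:tor}.

\begin{theorem}\label{thm:class}
The stable limits of elliptic surfaces of height $n$ with marked singular fibers are exactly the pairs $(X,\epsilon S+aF)$ defined by $a$-stable data $(\cC,L,A,B,D)$ of height $n$ satisfying the following conditions.
\begin{enumerate}
\item On each component with $\Delta\not\equiv0$, we have $D=\operatorname{div}\Delta$ away from the nodes.
\item On each component with $\Delta\equiv0$, every base point has multiplicity at least two in $D$.
\item No node is an isolated point of $j^{-1}(\infty)$. For each one-dimensional connected component $Z$ of $j^{-1}(\infty)$,
\[
\deg D|_Z=12\deg L|_Z+\sum_ec_e,
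\]
where $e$ runs over the nodes joining $Z$ to the rest of $C$, and $c_e$ is the pole order of $j$ at $e$ on the other branch.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:ksba}, we must determine which data come from points of $\Q_n(a)$.

\emph{Necessity.} Condition (1) follows from $\Delta=s^2\vartheta$ and (P). Condition (2) follows from $\vartheta=b_2^2\delta$. If $s\not\equiv0$ on both branches at a node, then both outgoing slopes are non-negative. Hence they are zero, and $j$ is finite there. For a node $e$ as in (3), property (P) shows that $M$ has degree $c_e/2$ on the tail cut out by $e$ that does not contain $Z$. So $\deg M|_Z=-\frac12\sum c_e$. The formula follows since $\cO(D)=L^{12}M^{-2}$.

\emph{Sufficiency.} We construct $M$, then $s$, then $u$.

Prescribe the multidegree of $M$ to be half that of $L^{12}(-D)$. Change each $d_e$ to the least integer for which the degrees of $L$ and $M$ on the tails at $e$ lie in $\frac1{d_e}\bZ$. The Weierstrass data carry over to the new twisted curve, and $X$ is unchanged. Now $M$ exists, and $D$ is the divisor of a section $\vartheta$ of $L^{12}M^{-2}$.

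Call a component \emph{finite} if $\Delta\not\equiv0$ on it. By (1), $2\deg M$ on a finite component is the sum of the pole orders of $j$ at its nodes. By (3), $2\deg M|_Z=-\sum c_e$. Let $e$ be a node on a finite component $v$, and add these formulas over the tail at $e$ containing $v$. All terms cancel but one, and the degree of $M$ on this tail is half the pole order of $j|_v$ at $e$. So slopes are zero between finite components, and positive from a finite component toward any $Z$.

Choose $h$ on each $Z$ to be positive and to have the prescribed slopes, and put $h=0$ on finite components. This determines positive lengths for the edges leaving $Z$. After clearing denominators we get an integral point of \eqref{eq:cone} with all $\ell_e>0$. Take the root to be finite if possible, and consider the arc in $V_\tau$ given by
\[
t_e=\gamma_et^{\ell_e},\qquad z=\gamma\, t^{h_{\rm root}},\qquad \gamma,\gamma_e\in\mathbb C^* .
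\]
Its limit is a point of $\fA$ for which $s$ is nonzero exactly on the finite components. On each of them, $s^2\vartheta$ and $\Delta$ have the same divisor. Their ratio is thus constant on each connected component $Y$ of the union of the finite components. We make the constant $1$ at the root using $\gamma$. Any other $Y$ is reached from the root through an edge $e$ of nonzero slope. Changing $\gamma_e$ rescales $s$ on $Y$ and changes nothing behind $e$. Working outward, we arrange that $\Delta=s^2\vartheta$.

Lemma \ref{lem:target}(2) now defines $u$ on $\cC\setminus D$. It extends over the points of $D$ on finite components by Lemma \ref{lem:target}(1). On the other components, (2) and stability give $\mu<1$. So $b_2$ has simple zeros, and $\delta=\vartheta/b_2^2$ is regular by (2). Hence $u$ extends by Lemma \ref{lem:target}(4). The stabilizers act faithfully on $L\oplus M$, so $u$ is representable.
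\end{proof}

\begin{cor}\label{cor:divisors}
A point of $\Q_n(a)$ lies on a stratum of codimension one if and only if one of the following holds.
\begin{enumerate}
\item $C$ has two components, and $j$ is finite at the node.
\item $C$ has exactly one component with $j\equiv\infty$, and every other component is a leaf attached to it.
\end{enumerate}
\end{cor}

\begin{proof}
By the proof of Theorem \ref{thm:local}, the condition is $\dim\sigma_x=1$. Group the components with $j\equiv\infty$ into classes, by joining those that meet at a node of slope zero. The lengths of the edges of slope zero, together with the values of $h$ on the classes, are coordinates on the span of $\sigma_x$. So $\dim\sigma_x=1$ means one such edge and no class, or one class and no such edge. These are the two cases.
\end{proof}

For $n=2$ and small $a$, case (1) is the union of two rational elliptic surfaces. In case (2) the central component has four, two or no $\mathrm N_1$ fibers, and carries zero, one or two rational elliptic surfaces. These are the four kinds of $17$-dimensional strata in \cite[\S7]{AB}.

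\begin{theorem}\label{thm:sharp}
If $n\le3$ and $a$ is small, then $\Q_n(a)$ is toroidal. If $n\ge4$, it is not toroidal for any $a$.
\end{theorem}

\begin{proof}
The degree of $L$ on a tail cut out by a special node is not an integer. For small $a$ it therefore exceeds $1$, by Lemma \ref{lem:small}. A block with three special nodes has three disjoint such tails, which forces $n>3$. Theorem \ref{thm:local} gives the first claim.

For $n\ge4$, attach three leaves to a central component at nodes with $d_e=3$. Let $L$ have degrees $\frac43$, $\frac43$ and $n-\frac83$ on the leaves, and degree $0$ on the center. Take $A=0$ and $B\ne0$ on the center, and general $A$ and $B$ on the leaves. With $s=1$ this is a point of $\Q_n(a)$. A leaf of degree $\nu$ has
\[
h^0(L^4)+h^0(L^6)-3=(4\nu+\tfrac23)+(6\nu+1)-3=10\nu-\tfrac43
\]
moduli. So these points form a locus of dimension $10n-4$, that is, of codimension two.

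Locally this locus lies on the three Cartier divisors $t_e=0$. No two of them share a component, by Corollary \ref{cor:divisors}. But in a toroidal pair, a subvariety of codimension two lies on at most two branches of the boundary.
\end{proof}

\section{Schoen threefolds}\label{sec:schoen}

From now on $\Q=\Q_{1,1}(a)$ with $a$ small. We describe its boundary, and then relate it to GIT and to Hodge theory.

\subsection{The boundary}
If the chain $\cC$ is reducible, then $(L_1,L_2)$ has degrees $(\nu,1-\nu)$ on one end, $(1-\nu,\nu)$ on the other, and $(0,0)$ in between. A stabilizer acts on $L_1$ with order dividing $4$ or $6$. So after reversing the chain if necessary, $\nu\in\{0,\frac16,\frac14,\frac13,\frac12\}$. On a middle component both $j_i$ are constant. Such a component meets $D$, so at least one $j_i$ is $\infty$ there. The slopes in \eqref{eq:cone} are
\[
m_{i,e}=d_e\big(6\deg L_i-\tfrac12\deg D_i\big),
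\]
with degrees taken on the tail behind $e$. Thus the cone can be read off from the distribution of the 24 marked fibers along the chain.

\begin{example}
Over the left end, let $\cY_1$ be the rational elliptic surface with fibers $\mathrm I_9+3\mathrm I_1$, with $\mathrm I_9$ at the node, and let $\cY_2$ be a constant nodal cubic. Exchange the roles on the right end. Insert $18$ middle components with $j_1=j_2=\infty$. Give each one marked point, nine from $D_1$ and nine from $D_2$, in any order.

The function $h_1$ vanishes on the left end and $h_2$ on the right end, and there is no relation among the $19$ lengths. The construction in Theorem \ref{thm:class} applies to both factors at once, since each has only one finite component. We obtain a zero-dimensional stratum with cone $\mathbb R_{\ge0}^{19}$.
\end{example}

\subsection{The morphism to the GIT and Baily--Borel compactifications}
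Let $\bP$ be the weighted projective space of pairs $(A,B)\in H^0(\bP^1,\cO(4)\oplus\cO(6))$, with weights $4$ and $6$. Put
\[
\overline Q{}^{\rm GIT}=(\bP\times\bP)\git\mathrm{SL}_2,
\]
linearized by $\cO(1,1)$. For a one-parameter subgroup with flag $p\in\bP^1$, the forms $A_i^3$ and $B_i^2$ of degree $12$ have smallest weight $24\mu_i(p)-12$. So a point is semistable if and only if $\mu_1(p)+\mu_2(p)\le1$ for all $p$.

Let $\pi\colon\cC\to\Q$ be the universal curve, and put $\lambda=\pi_*(\omega_\pi\otimes L)$. By Lemma \ref{lem:small} this is a line bundle, and a local generator $\Omega$ is a nowhere vanishing section of $\omega_\pi\otimes L$, or equivalently of $\omega_{\cX/\Q}$. All fibers of $\cX\to\Q$ are slc, so the discriminant part of the canonical bundle formula vanishes. Hence on any smooth base with normal crossings boundary and unipotent monodromy, $\lambda$ pulls back to the canonical extension of $F^3H^3$ \cite[\S8.4]{Kol07}. The Baily--Borel compactification for the Hodge bundle \cite{BFMT} is therefore $\operatorname{Proj}\bigoplus_kH^0(\Q,\lambda^k)$.

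\begin{theorem}\label{thm:git}
There is a morphism $\Q\to\overline Q{}^{\rm GIT}$ under which an ample line bundle pulls back to a power of $\lambda$. It identifies $\overline Q{}^{\rm GIT}$ with the Baily--Borel compactification.
\end{theorem}

\begin{proof}
For families of Weierstrass data on $\bP^1$, the bundle $\pi_*(\omega_\pi\otimes L)$ is $\cO(1,1)$. So for divisible $k$, an invariant section $\phi$ of $\cO(k,k)$ gives a section of $\lambda^k$ on the interior.

Consider a point of $\Q$ over a discrete valuation ring, with generic point in the interior. Fix a component of the special fiber and contract the tails attached to it. This gives a smooth model of $\bP^1$, over which the Weierstrass data extend. Each contracted tail has $\deg L=1$, so it carries $12$ points of $G$. Hence $\mu\le1$ at its image, and the new special fiber is GIT semistable.

On the new model $\Omega$ is nonvanishing outside a finite set, hence everywhere. It follows that all the functions $\phi/\Omega^k$ are regular on the valuation ring, and that one of them is a unit. Since $\Q$ is normal, the sections $\phi$ extend to $\Q$ and generate $\lambda^k$. This defines the morphism. It is birational on coarse spaces and its target is normal, so the target is $\operatorname{Proj}\bigoplus_kH^0(\Q,\lambda^k)$.
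\end{proof}

\subsection{Local Torelli at the boundary}
\begin{definition}
A point of $\Q$ is \textbf{simple} if each point of $D$ either has multiplicity one, or has multiplicity two and lies under an $\mathrm N_1$ fiber of one of the factors.
\end{definition}

At a simple interior point, $X$ is a smooth Calabi--Yau threefold.

\begin{lemma}\label{lem:simple}
The simple points form an open substack which is dense in every stratum. At a simple point, restriction $H^1(\cC,K)\to H^1(\cC\setminus D,K)$ is injective.
\end{lemma}

\begin{proof}
\emph{Openness.} At an $\mathrm N_1$ point of multiplicity two we have $s=b_2=0$ and $b_4\ne0$, and $b_2$ is a fiber coordinate. Nearby, trivialize $M$ so that $s$ is pulled back from the base. The cubic has a simple root, so \'etale locally we can translate to get $b_6=0$. Then $\vartheta=b_4^2(b_2^2-4sb_4)$. On nearby fibers this has two simple zeros if $s\ne0$, and a double zero under an $\mathrm N_1$ fiber if $s=0$.

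\emph{Density.} We claim that $H^1(\cN_i(-p))=0$ for every point of $\Q$ and every $p\in D_i$. On a chain $H^1(T_\cC(-p))=0$. So it suffices to show $H^1(\overline\cN(-p))=0$, in the notation of the proof of Lemma \ref{lem:obs}. Where $\overline\cN$ has a generically nonzero section, this follows from $H^1(\cO_W(-p))=0$. If $p$ lies on a block $Z$, then $\Delta_i(p)=0$. So $L_i$ has positive degree on the component of $p$, which is therefore an end of the chain. Then $k(Z)\le1$ and $N_Z$ has non-negative multidegree, which proves the claim.

Thus deformations of $u_i$ that fix the point of $\fA$ surject onto the fiber of $\cN_i$ at $p$. These deformations are tangent to the stratum. Consider the universal curve over a stratum, and its evaluation map to $\{s\ne0\}$ or to $\{s=0\}$ in $\cT$. This map is smooth along $D_i$, and the product of the two evaluation maps is smooth along $D_1\cap D_2$.

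In $\{s\ne0\}$ the divisor $\vartheta=0$ is smooth outside codimension two. In $\{s=0\}$ the divisors $b_2=0$ and $\delta=0$ are smooth and disjoint outside codimension two. The preimages of these exceptional sets have codimension two in the universal curve, and so does $D_1\cap D_2$. A general fiber misses them, and it is simple by generic smoothness.

\emph{Injectivity.} Let $p\in D_i$ at a simple point. We show that $\cN_i$ is a line bundle near $p$ and that $du_i(p)\ne0$. If $p$ has multiplicity one, it is not a base point, so the columns \eqref{eq:columns} are independent at $p$. Also $du_i(p)\ne0$, because $\vartheta$ has a simple zero. At an $\mathrm N_1$ point the columns are $(0,0,b_4)$ and $(0,4b_4,6b_6)$ with $b_4\ne0$. Their cokernel is the $b_2$ direction, and $db_2(p)\ne0$.

The other factor sends $p$ into $\cT^\circ$. So near $p$, the complex $K$ is quasi-isomorphic to a line bundle in degree one. The local cohomology $H^1_p(K)$ therefore vanishes, which gives injectivity.
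\end{proof}

We use the following theorem of Illusie--Kato--Nakayama \cite[\S6 and Theorem 7.1]{IKN}. Consider a projective, log smooth and exact morphism over a log smooth base, and a polarized variation of log Hodge structure on its source with quasi-unipotent local monodromy. Then, Kummer \'etale locally on the base, the relative log de Rham cohomology is the canonical extension of the direct image. Moreover, its Hodge spectral sequence degenerates at $E_1$, with locally free terms.

\begin{theorem}\label{thm:torelli}
Let $V$ be a smooth variety with normal crossings boundary $\partial V$, log \'etale over the simple locus of $\Q$. Suppose that $H^3(X)$ has unipotent local monodromy on $V$, and let $\overline F{}^\bullet$ be the canonical extension of its Hodge filtration. Then the Gauss--Manin connection induces an isomorphism
\[
T_V(-\log\partial V)\xrightarrow{\ \sim\ }\Hom(\overline F{}^3,\overline F{}^2/\overline F{}^3).
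\]
Consequently, the logarithm of monodromy is injective on the span of every cone of $\Q$.
\end{theorem}

\begin{proof}
Both bundles have rank $19$. So it suffices to prove injectivity on the fiber at a point $x$ that is either interior or general on a component of $\partial V$. We may shrink $V$ and pass to a cover branched along $\partial V$. Put $U=\cC\setminus D$. By stable reduction there is then a nodal model $\cC'\to\cC$, an isomorphism over $U$, on which the 24 marked points become disjoint sections in the smooth locus.

Over the interior, let $\mathbb V$ be the variation of Hodge structure on $U$ with fibers $H^1(\cY_{1,p})\otimes H^1(\cY_{2,p})$. Restrict classes from $X$ to $f^{-1}(U)$, and project to the part on which both fiberwise inversions act by $-1$. This gives a flat map $H^3(X)\to H^1(U,\mathbb V)$ over the interior, respecting Hodge filtrations. By the theorem quoted above, the canonical extension of the target is computed by the log de Rham complex of $\mathbb V$ on $\cC'$. Its Hodge filtration is by subbundles, and its graded pieces are the cohomology of the graded complexes.

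On $U$ the family is pulled back from $\Mell\times\Mell$. The graded complex $\gr^2$ there is
\[
\big[\,L_1L_2\longrightarrow(L_1^{-1}L_2\oplus L_1L_2^{-1})\otimes\omega_\pi\,\big]=K\otimes\omega_\pi\otimes L .
\]
Indeed, the Higgs field of the universal elliptic curve identifies $\cN_i|_U$ with $\Hom(L_i,L_i^{-1})$. Restricting to the fiber $U_x$, we obtain a linear map
\[
\rho\colon(\overline F{}^2/\overline F{}^3)|_x\longrightarrow H^1(U_x,K\otimes\omega\otimes L).
\]

Let $\xi$ be a log vector field on $V$, and choose local logarithmic lifts $\xi_\alpha$ to $\cC'$. On $U$, the Kodaira--Spencer class $\kappa(\xi)\in H^1(K)$ is represented by the cocycle $(\xi_\alpha-\xi_\beta,\ du(\xi_\alpha))$. The Gauss--Manin connection is computed by contraction with $\xi_\alpha-\xi_\beta$ and Lie derivative along $\xi_\alpha$. Modulo $F^3$, the Lie derivative acts on $\Omega$ through the Higgs field, that is, as multiplication by $du(\xi_\alpha)$. So, up to sign,
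\[
\rho(\nabla_\xi\Omega)=\kappa(\xi)|_{U_x}\otimes\Omega .
\]

Suppose that $\nabla_\xi\Omega$ vanishes in $(\overline F{}^2/\overline F{}^3)|_x$. Since $\Omega$ vanishes nowhere on $U_x$, we get $\kappa(\xi)|_{U_x}=0$. The injectivity in Lemma \ref{lem:simple} holds in the analytic topology by the same proof, so $\kappa(\xi)=0$. As $V\to\Q$ is log \'etale, Lemma \ref{lem:kur} shows that $\kappa$ identifies the log tangent space at $x$ with $H^1(K)$. Hence $\xi(x)=0$.

For the last assertion, every cone is $\sigma_x$ for a simple point $x$, by Lemma \ref{lem:simple}. After subdividing and passing to a Kummer cover, its span is spanned by the rays of the boundary divisors $\{t_k=0\}$ through a point of some $V$. At that point, the isomorphism sends $t_k\partial_{t_k}$ to the map $\overline F{}^3\to\overline F{}^2/\overline F{}^3$ induced by the residue of $\nabla$. This residue is a fixed nonzero multiple of the monodromy logarithm around $\{t_k=0\}$. So these logarithms are linearly independent.
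\end{proof}

\end{document}
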